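\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{The asymptotic number of hyperbolic $3$-manifolds of complexity $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

We find the asymptotic number of compact hyperbolic $3$-manifolds with nonempty totally geodesic boundary and Matveev complexity~$n$.
Let $\mathscr H_n$ be the set of these manifolds, connected and taken up to homeomorphism, and let $\mathscr H_n^+$ consist of the orientable ones.
The earlier estimates known to us concern special subclasses and leave an exponential gap.
For the class $\mathscr M_n\subset\mathscr H_n$ represented by $4$-regular graphs with three compatible Eulerian cycles, Fominykh, Malyutin, and Shumakova~\cite{FMS21} proved that $n!<|\mathscr M_n|<n!\,4^n$ for large~$n$.
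For the class $\mathscr O_n\subset\mathscr H_n^+$ of manifolds having a one-edge ideal triangulation with $n$ tetrahedra~\cite{FMP03}, Magazinov and Shnurnikov~\cite{MS14} proved that $|\mathscr O_n|=n^ne^{O(n)}$.
We show (Theorems~\ref{t:euler} and~\ref{t:all}) that
\begin{align*}
|\mathscr M_n|&\sim\frac{\sqrt\pi}{192}\,\frac{4^n\,n!}{n^{5/2}},&
|\mathscr O_n|&\sim\frac{12^n\,n!}{8\sqrt{3\pi}\,n^{3/2}},\\
|\mathscr H_n^+|&\sim\frac{12^n\,n!}{2\sqrt2\,\pi e\,n},&
|\mathscr H_n|&\sim\frac{24^n\,n!}{6^{1/4}\sqrt{2\pi e}\;\Gamma(1/4)\,n^{5/4}}.
\end{align*}

We first count gluings of tetrahedra and then decide when two typical gluings give the same manifold.
Random orientable gluings were studied by Petri and Raimbault~\cite{PR22}, who exposed them face by face, found the expected number of edges of each small valence, and proved hyperbolicity with high probability when the dual graph is simple.
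To construct metrics we confine edge lengths to a box, as in~\cite{FGH22,Zhao26,Uem26}.
The idea of recovering a decomposition from the distance to the boundary comes from~\cite{Koj92} and is used in~\cite{FMS21}.

Take $n$ numbered copies of a tetrahedron~$\Delta$ and call their edges \emph{model edges}.
A \emph{gluing} is a partition of the $4n$ faces into pairs, with a simplicial identification for each pair.
The \emph{valence} of an edge of a gluing, and of each model edge in it, is the number of model edges forming it.
An edge is \emph{reversed} if it is identified with itself in the opposite direction.
A connected gluing without reversed edges is called a \emph{triangulation}.
Truncating its vertices gives a compact $3$-manifold, and triangulations are dual to special spines~\cite[Chapter~1]{Mat07}.

Each identification of faces is the restriction of a unique element of the symmetry group $S_4$ of~$\Delta$.
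A gluing has \emph{type} E if these elements lie in the Klein group $V$, type O if they are odd, and type A if they are arbitrary.
For the three types we put, respectively,
$$\mathsf G=V,\ A_4,\ S_4,\qquad \gamma=|\mathsf G|/4=1,\ 3,\ 6,\qquad a=\frac{3}{2\gamma}=\frac32,\ \frac12,\ \frac14.$$
Color the three pairs of opposite edges of $\Delta$ with three colors.
Gluings of type E are those that preserve colors, and gluings of type O are the oriented ones.
There are $\gamma$ allowed identifications of any two faces, so the number of gluings of a given type divided by $|\mathsf G|^nn!$ is
\begin{equation}\label{e:N}
N_n=\frac{(4n-1)!!\,\gamma^{2n}}{(4\gamma)^n\,n!}\sim\frac{(4\gamma)^n\,n!}{\sqrt2\,\pi n}.
\end{equation}
A \emph{random gluing} is chosen uniformly among those of a given type.

\begin{lemma}\label{l:sym}
Up to isomorphism, at most $n^{n/2}e^{O(n)}$ connected gluings of $n$ tetrahedra have a nontrivial automorphism.
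\end{lemma}
\begin{proof}
An automorphism of a connected gluing that fixes a tetrahedron pointwise is trivial.
Hence there are at most $24n$ automorphisms, and each isomorphism class contains at least $n!/(24n)$ gluings.
So it suffices to bound by $n^{3n/2}e^{O(n)}$ the number of connected gluings equipped with an automorphism $g$ of prime order~$p$.

Suppose that $g$ preserves exactly $t$ tetrahedra, and put $j=(n-t)/p$.
There are at most $24^nn!/(t!\,j!)\le n^{n-t-j}e^{O(n)}$ choices for~$g$.
It preserves $f\le2t$ faces, which are paired with each other.
The other faces form $(4n-f)/p$ orbits.
An orbit is either paired with itself, which can be done in at most one way, or with another orbit, and then the partner of one face determines the rest.
Thus $g$ preserves at most $n^{f/2+(4n-f)/(2p)}e^{O(n)}$ gluings.
The sum of the two exponents of $n$ is largest for $f=2t$, when it equals $n+n/p\le3n/2$.
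\end{proof}

A \emph{side} is a face together with one of its edges.
In type A, a \emph{dart} is an oriented side, and $\iota$ reverses its orientation.
In types E and O, a dart is a side, and $\iota$ is the identity.
A \emph{wiring} of a set of faces is an involution of their darts that commutes with~$\iota$, takes each side to a different side, and in type E preserves colors.
The pairs of sides that it matches are its \emph{strands}.
Two wirings of the same faces split the sides into \emph{cycles}, along which their strands alternate.
A cycle is \emph{bad} in type E if it misses a side of its color, in type O if it misses any side, and in type A if going once around it takes a dart $d$ to~$\iota d$.

The model edges define a wiring $\sigma$ of the $4n$ faces, and a gluing defines another wiring~$\mu$.
Their cycles are the edges of the gluing.
We call the gluing \emph{good} if it has no bad cycles.
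For the three types this means, respectively, that it has three edges, one edge, or no reversed edges.

Let $u_m$ be the probability that a uniformly random wiring of $2m$ faces forms no bad cycle with a fixed wiring.
Choose its strands one at a time.
When $j$ strands remain (of a given color, in type E), the next one closes a cycle with probability $1/(2j-1)$, and in type A this cycle is bad with probability~$1/2$.
Therefore
\begin{equation}\label{e:u}
u_m=\begin{cases}
\prod_{j=2}^{m}\bigl(1-\frac1{2j-1}\bigr)^3\sim\bigl(\frac{\pi}{4m}\bigr)^{3/2}&\text{in type E},\\[3pt]
\prod_{j=2}^{3m}\bigl(1-\frac1{2j-1}\bigr)\sim\bigl(\frac{\pi}{12m}\bigr)^{1/2}&\text{in type O},\\[3pt]
\prod_{j=1}^{3m}\bigl(1-\frac1{4j-2}\bigr)\sim\frac{\sqrt\pi}{\Gamma(1/4)}(3m)^{-1/4}&\text{in type A}.
\end{cases}
\end{equation}
In each case $m^au_m$ has a positive limit.
The next three lemmas show that a random gluing is good with probability asymptotic to $u_{2n}$, although its strands come in triples.

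A partial gluing closes some cycles, and the remaining chains of strands define the \emph{residual wiring} of the free faces.
Fix $r\ge0$ and let $\mu_0$ be a partial gluing of $r$ pairs that closes no bad cycle.
Complete it step by step, each time choosing a pair of free faces and an allowed identification uniformly at random.
Let $b_m$ be the number of bad cycles closed by the time $2m$ faces are left.
We use the convention $0^0=1$.

\begin{lemma}\label{l:surv}
There is $m_0$ such that, for $t\in[0,1]$ and $m_0\le m\le2n-r$,
$$\EE\,t^{b_m}=\Bigl(\frac m{2n}\Bigr)^{(1-t)a}e^{O(1/m)}.$$
Here $m_0$ and the implied constant depend only on~$r$.
\end{lemma}
\begin{proof}
View the residual wiring as a cubic multigraph on the $2m$ free faces.
Its \emph{excess} is the sum of $k-1$ over the pairs of distinct faces joined by exactly $k\ge1$ strands.
Let $D_m$ be the excess plus twice the number of loops.
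Call a face \emph{defective} if it meets a loop or a multiple edge; there are at least $D_m/2$ such faces.
Let $F,F'$ be the next pair, and write $\EE_m$ for expectation given the preceding steps.

For all but $O(D_m^2)$ pairs, $F$ and $F'$ are joined by at most one strand and do not both carry loops.
Such a pair closes a cycle only if the two ends of a strand joining $F$ to $F'$ are identified.
If this strand exists, exactly one allowed identification makes it a bad cycle.
There are $3m-O(D_m)$ such strands and $\gamma m(2m-1)$ possible steps, so
\begin{equation}\label{e:step}
\EE_m\,t^{\,b_{m-1}-b_m}=1-\frac{(1-t)a}m+O\Bigl(\frac{e^{D_m}}{m^2}\Bigr).
\end{equation}

A step creates at most three strands, so $D_{m-1}\le D_m+6$.
With probability at least $1-21/(2m-1)$, whatever $F$ is, there is no path of length at most $3$ from $F$ to~$F'$.
We claim that then $D_{m-1}\le D_m$, with strict inequality if $F$ or $F'$ is defective.
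If neither face has a loop, the new strands are not loops and are not parallel to old strands, and their excess is at most the smaller of the excesses removed at $F$ and at~$F'$.
If only $F$, say, has a loop, its removal subtracts~$2$, and the only new strand that can contribute has both ends at neighbors of~$F'$.
This strand adds at most~$1$ unless it is a loop, in which case a multiple edge at $F'$ has also been removed.
If both faces have loops, the removal subtracts $4$ and the single new strand adds nothing.
This proves the claim.

Consequently, for large $m$ and absolute constants $C_0,C_1$,
\begin{equation}\label{e:drift}
\EE_m\,e^{D_{m-1}}\le\Bigl(1+\frac{C_0}m-\frac{D_m}{16m}\Bigr)e^{D_m}\le\Bigl(1-\frac3m\Bigr)e^{D_m}+\frac{C_1}m.
\end{equation}
Put $S_m=\EE\,t^{b_m}$, $R_m=\EE\,t^{b_m}e^{D_m}$, and $B=\max(C_1,e^{6r})$.
The multigraph of $\sigma$ is simple, so $R_m\le BS_m$ for $m=2n-r$.
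Suppose that this inequality holds for some $m\ge m_0$, where $m_0$ is large in terms of~$B$.
Then \eqref{e:step} gives
$$S_{m-1}=\Bigl(1-\frac{(1-t)a}m+O\Bigl(\frac B{m^2}\Bigr)\Bigr)S_m\ge\Bigl(1-\frac2m\Bigr)S_m.$$
Since $t\le1$, \eqref{e:drift} gives $R_{m-1}\le(1-3/m)BS_m+C_1S_m/m\le BS_{m-1}$.
By downward induction the formula for $S_{m-1}/S_m$ holds throughout the range, and we multiply these ratios.
\end{proof}

Fix a face $F_0$ of $\Delta$ and one dart on each of its three sides.
A \emph{frame} of a face is an identification of $F_0$ with it given by an element of~$\mathsf G$.
Let $\Lambda$ be a set of $q\le n/2$ labels with two commuting, possibly trivial, involutions $z\mapsto\bar z$ and $z\mapsto z^*$.
A \emph{labeling} of a gluing $\mu$ is a map $\lambda$ from the darts to $\Lambda$ such that
\begin{equation}\label{e:lab}
\lambda(\iota d)=\lambda(d)^*,\qquad \lambda(\sigma d)=\overline{\lambda(d)},\qquad\lambda(\mu d)=\overline{\lambda(d)},
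\end{equation}
except that the second condition may fail in at most $q$ \emph{exceptional} tetrahedra.
Let $Z=(Z_1,Z_2,Z_3)$ be the labels of the three chosen darts of a uniformly random framed face, and put
$$I(\lambda)=H(Z_1)+H(Z_2)+H(Z_3)-H(Z)\ge0,$$
where $H$ is entropy.
The following count is of the kind used for random regular graphs in~\cite{BS18}.

\begin{lemma}\label{l:ent}
For $s\ge0$, the expected number of labelings $\lambda$ of a random gluing with $I(\lambda)\ge s$ is at most $n^{O(q^6)}e^{-ns/2}$.
\end{lemma}
\begin{proof}
Recall that the number of words of length $N$ in $Q$ letters with a given empirical distribution of entropy $h$ lies between $(N+1)^{-Q}e^{Nh}$ and~$e^{Nh}$.

Consider the maps $\lambda$ satisfying the first two conditions in~\eqref{e:lab}.
In a nonexceptional tetrahedron, the labels at a model edge are determined by any one of them.
Group the maps according to the exceptional tetrahedra, the labels on them, and the empirical distribution of the labeled nonexceptional tetrahedra.
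There are $n^{O(q^6)}$ groups, and the law of $Z$ is constant on each group.
Let $Y=(Y_1,\dots,Y_6)$ be the labels at the edges of a random nonexceptional tetrahedron moved by a random element of~$\mathsf G$, with the edges of $F_0$ listed first.
By concavity of entropy, the group has at most $e^{nH(Y)}$ members.

We follow the proof of Shearer's inequality~\cite{CGFS86}.
Expand the entropy of the labels on each of the four faces by the chain rule.
Each $Y_i$ contributes two terms, both at least $H(Y_i\mid Y_1,\dots,Y_{i-1})$.
For $i\le3$, the term from the face other than $F_0$ equals $H(Y_i)$.
The four faces have equal entropies, so
$$4H(Y_1,Y_2,Y_3)\ge2H(Y)+\sum_{i=1}^3H(Y_i)-H(Y_1,Y_2,Y_3).$$
The laws of $(Y_1,Y_2,Y_3)$ and $Z$ differ by at most $q/n$ in total variation.
Hence their entropies, and those of their marginals, differ by $O(qn^{-1}\log n)$, and
\begin{equation}\label{e:shearer}
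nH(Y)\le2nH(Z)-nI(\lambda)/2+O(q\log n).
\end{equation}

Now fix $\lambda$.
The values of $Z$ on the frames of a face form a set $o\subset\Lambda^3$, the \emph{class} of that face.
Distinct classes are disjoint.
If $n_o$ faces have class $o$, then $Z$ takes each value in $o$ with probability $n_o/(4n|o|)$.
The third condition in~\eqref{e:lab} allows a face of class $o$ to be glued only to faces of one class $o'$, with $|o'|=|o|$, and to each of them in $\gamma/|o|$ ways.
We have $(k-1)!\le((k-1)!!)^2\le k!$ for even $k>0$.
So the third condition holds with probability at most
$$\frac{\prod_o\sqrt{n_o!}\,(\gamma/|o|)^{n_o/2}}{(4n-1)!!\,\gamma^{2n}}\le n^{O(q^3)}e^{-2nH(Z)}.$$
Together with \eqref{e:shearer}, this proves the lemma.
\end{proof}

\begin{lemma}\label{l:good}
For fixed $r$, a random gluing conditioned to extend $\mu_0$ is good with probability $(1+o(1))u_{2n}$, uniformly in~$\mu_0$.
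\end{lemma}
\begin{proof}
Fix $K\ge m_0$.
When $2K$ faces are left, identify them with $2K$ fixed copies of $F_0$ by a random bijection and random frames.
The residual wiring becomes a wiring of these copies.
Let $f(\alpha)$ be the probability that it equals $\alpha$ and $b_K=0$.
The last $K$ steps give a gluing $\nu$ of the copies, which is uniform and independent of this wiring and of~$b_K$.
We shall prove that
\begin{equation}\label{e:unif}
f(\alpha)-f(\alpha')=o(n^{-a})\quad\text{for all wirings }\alpha,\alpha'.
\end{equation}
Given this, Lemma~\ref{l:surv} with $t=0$ shows that the required probability is
$$u_K\,\PP(b_K=0)+o(n^{-a})=\bigl(K^au_K\,e^{O(1/K)}+o(1)\bigr)(2n)^{-a}.$$
The lemma follows on letting first $n$ and then $K$ tend to infinity.

Fix $\nu$ and a dart $d$ of one of the copies.
Let $\tau$ exchange $d$ with $\nu d$ and $\iota d$ with $\iota\nu d$, fixing all other darts.
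As $\nu$ and $d$ vary, these involutions generate all color-preserving permutations of the sides in type E and all permutations of the sides in type~O.
In type A, orient the sides of each copy cyclically.
The involutions then generate all signed permutations of the sides with an even number of sign changes.
A reflection of one copy has three sign changes, and it preserves $f$ because the frames are random.
In each case we obtain a finite group acting transitively on wirings by conjugation.
So it suffices to prove \eqref{e:unif} for $\alpha'=\tau\alpha\tau$.

Conditioning on $\nu$ does not change~$f$.
Under this condition the experiment is as follows.
Choose a uniform gluing $\mu$ extending $\mu_0$.
Then, for one copy from each pair of $\nu$, choose a uniform framed face of~$\mu$, subject to these $K$ faces lying in distinct pairs outside~$\mu_0$.
This marks $3K$ strands of $\mu$, and $b_K$ counts the bad cycles with no marked strand.
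Up to an error $O(1/n)$ in total variation, the $K$ framed faces are independent given~$\mu$.

Apply Lemma~\ref{l:ent} with two labels, trivial involutions, and $s=0$.
It shows that the number $c$ of cycles of a random gluing satisfies $\EE\,2^c\le n^{O(1)}$.
Thus $c\le\log^2n$ except with probability smaller than any power of~$n$.
When $c\le\log^2n$, cut every cycle at one or more strands of $\sigma$, so as to obtain at most $7n^{0.01}$ arcs, each containing at most $n^{0.99}$ strands of~$\mu$.
Number and direct the arcs, and in type A orient the sides coherently along each arc.
Label a dart by the number of its arc, by a sign telling whether its side is the first or the second in its strand of $\mu$, and in type A by a sign comparing its orientation with the chosen one.
Let $z\mapsto\bar z$ change the first sign and $z\mapsto z^*$ the second, if there is one.
This is a labeling $\lambda$ with $q=O(n^{0.01})$.

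Call $\mu$ \emph{typical} if $c\le\log^2n$ and $I(\lambda)<n^{-1/2}$.
By Lemma~\ref{l:ent}, $\mu$ is atypical with probability smaller than any power of~$n$.
This remains true given $\mu_0$, since that condition has probability at least $(24n)^{-r}$.

Fix a typical $\mu$.
The labels of the marked darts are determined by $3K$ labels, one for each marked strand.
By Pinsker's inequality, their joint law is within $O(n^{-1/4})$ in total variation of a product of copies of the laws of $Z_1,Z_2,Z_3$.
Each $Z_i$ is the label of a uniform dart (of a given color, in type E), so $Z_i$ and $\bar Z_i$ have the same law.
Hence the product law is invariant under replacing $\lambda$ by $\lambda\tau$ on the marked darts.
Moreover, under the product law the $3K$ arcs are distinct with probability $1-O(n^{-0.01})$.

When the marked arcs are distinct, their set determines~$b_K$.
It also determines an involution $\beta$ of their labels, given by following the cycle to the next marked arc.
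The residual wiring is $\lambda^{-1}\beta\lambda$, with $\lambda$ restricted to the marked darts.
Thus replacing $\lambda$ by $\lambda\tau$ conjugates this wiring by $\tau$ and preserves~$b_K$.
Gluings with more than $3K$ bad cycles contribute nothing to $f$, so
$$|f(\alpha)-f(\tau\alpha\tau)|\le O(n^{-0.01})\,\PP(\mu\text{ has at most $3K$ bad cycles})+o(n^{-a}).$$
For fixed $t\in(0,1]$ the last probability is at most $t^{-3K}\EE\,t^{b_K}=O(n^{-(1-t)a})$ by Lemma~\ref{l:surv}.
Taking $t=0.001$ gives~\eqref{e:unif}.
\end{proof}

Following \cite{FMS21}, a \emph{framed graph} is a $4$-regular graph, with multiple edges allowed, together with an unordered triple of Eulerian cycles that use the three different pairings of the half-edges at each vertex.
By \cite[Theorems~1 and~2]{FMS21}, for $n\ge4$ the members of $\mathscr M_n$ correspond bijectively to the isomorphism classes of framed graphs with $n$ vertices.

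\begin{theorem}\label{t:euler}
As $n\to\infty$,
$$|\mathscr M_n|\sim\frac{\sqrt\pi}{192}\,\frac{4^n\,n!}{n^{5/2}}.$$
\end{theorem}
\begin{proof}
The walks around the three edges of a good gluing of type E make its dual graph a framed graph.
Conversely, given a framed graph, assign the colors to its cycles in one of $6$ ways and number its vertices.
At each vertex, identify the half-edges with the faces of $\Delta$ in one of the $4$ ways that match pairings with colors.
This gives a good gluing of type E.
These constructions are mutually inverse on isomorphism classes, and a class with no nontrivial automorphisms contains exactly $6\cdot4^nn!$ gluings of type~E.
By Lemmas~\ref{l:sym} and~\ref{l:good}, $|\mathscr M_n|\sim N_nu_{2n}/6$.
It remains to substitute \eqref{e:N} and~\eqref{e:u}.
\end{proof}

To count all manifolds we need a classification that allows edges of small valence.
A \emph{decomposition} $\mathcal C$ is a connected complex without reversed edges obtained by pairing the faces of finitely many tetrahedra and octahedra.
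Model edges and valences are defined as before, and $M(\mathcal C)$ is the manifold obtained by truncating the vertices.
We call $\mathcal C$ \emph{$L$-sparse} if all valences are at least~$5$, each tetrahedron has at most one model edge of valence less than $L$, and no octahedron has such an edge.
A \emph{subdivision} of $\mathcal C$ is a triangulation obtained by cutting each octahedron into four tetrahedra around one of its three diagonals.

\begin{lemma}\label{l:geom}
For every $\varepsilon\in(0,1)$ there is $L>5$ with the following property.
If $T$ is a subdivision of an $L$-sparse decomposition $\mathcal C$, then $M(\mathcal C)$ has a hyperbolic metric with totally geodesic boundary in which $T$ consists of truncated hyperbolic tetrahedra.
The length $\ell$ of an edge of valence $k$ in $T$ satisfies $|\cosh\ell-\xi_k|\le\varepsilon$, where
$$\xi_k=\frac{3-\cos(2\pi/k)}{1+\cos(2\pi/k)}\quad\text{for }k<L,\qquad\xi_k=1\quad\text{for }k\ge L.$$
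\end{lemma}
\begin{proof}
For six numbers $x_{ij}=x_{ji}\ge1$, where $1\le i<j\le4$, put
\begin{gather*}
\omega_{ijk}=x_{ij}^2+x_{ik}^2+x_{jk}^2+2x_{ij}x_{ik}x_{jk}-1,\\
\varphi_{12}=\frac{x_{13}x_{14}+x_{23}x_{24}+x_{12}(x_{13}x_{24}+x_{14}x_{23})-(x_{12}^2-1)x_{34}}{\sqrt{\omega_{123}\,\omega_{124}}},
\end{gather*}
and define the other $\varphi_{ij}$ by symmetry.
By \cite[Lemma~4.3 and Proposition~4.4]{LY18}, numbers $x_{ij}>1$ are the hyperbolic cosines of the internal edge lengths of a truncated hyperbolic tetrahedron if and only if all $\varphi_{ij}$ lie in $(-1,1)$.
Its dihedral angles are then $\psi_{ij}=\arccos\varphi_{ij}$.
Let $W$ be the matrix with diagonal entries $1$ and off-diagonal entries $-x_{ij}$.
Jacobi's identity for minors gives
$$(1-\varphi_{12}^2)\,\omega_{123}\,\omega_{124}=-(x_{12}^2-1)\det W,$$
and $\varphi_{12}=1$ when $x_{12}=1$.
If $x_{12}=x$ and the other five numbers equal~$1$, then $\det W=-8(1+x)$ and $\psi_{12}=\psi(x):=\arccos\frac{3-x}{1+x}$.
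The function $\psi$ is strictly increasing.

Let $B_\delta$ be the compact set of sextuples with one entry in $[1,4]$ and the other five in $[1,1+\delta]$.
For small $\delta\in(0,\varepsilon]$ we have $\det W<0$ on~$B_\delta$.
Then $\psi_{ij}$ is continuous on $B_\delta$, vanishes when $x_{ij}=1$, and lies in $(0,\pi)$ otherwise.
Decrease $\delta$ so that
$$|\psi_{12}-\psi(x_{12})|<\min_{1\le x\le3}\bigl(\psi(x+\varepsilon)-\psi(x)\bigr)$$
whenever $x_{12}\in[1,4]$ and the other entries lie in $[1,1+\delta]$.
By compactness, we can choose $L>5$ such that $\psi_{12}>2\pi/L$ at all points of $B_\delta$ with $x_{12}=1+\delta$.

Assign to each edge of $T$ a variable.
If the edge has valence $k\ge L$, let the variable range over $[1,1+\delta]$.
If $4\le k<L$, let it range over $[\max(1,\xi_k-\varepsilon),\xi_k+\varepsilon]$; here $\xi_k\le3$ and $\psi(\xi_k)=2\pi/k$.
Throughout this box, each tetrahedron has its sextuple in~$B_\delta$.
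The angle sum at an edge is less than $2\pi$ when its variable is at the lower endpoint and greater than $2\pi$ when it is at the upper endpoint.
By the Poincar\'e--Miranda theorem, all angle sums equal $2\pi$ at some interior point of the box.
Paired hexagonal faces of the resulting tetrahedra have equal alternate sides, so they are congruent.
Gluing them gives the required metric.
\end{proof}

\begin{theorem}\label{t:rigid}
There is $L>5$ such that, for all $L$-sparse decompositions $\mathcal C$ and~$\mathcal C'$,
\begin{enumerate}
\item $M(\mathcal C)$ is hyperbolic with totally geodesic boundary;
\item $M(\mathcal C)$ and $M(\mathcal C')$ are homeomorphic if and only if $\mathcal C$ and $\mathcal C'$ are isomorphic.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Lemma~\ref{l:geom} with a sufficiently small absolute constant~$\varepsilon$.
This gives~(1).
For~(2), by Mostow rigidity it suffices to describe the hexagonal faces of $\mathcal C$ in terms of the metric alone.

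In the hyperboloid model, the universal cover $\widetilde M$ of $M(\mathcal C)$ is an intersection of half-spaces $\langle p,v\rangle\le0$.
Here $v$ runs over the set $\mathcal V$ of unit normals to the boundary planes.
For $p\in\widetilde M$, the number $-\langle p,v\rangle$ is the hyperbolic sine of the distance from $p$ to the plane of~$v$.
For $v\ne w$, the number $x(v,w)=-\langle v,w\rangle>1$ is the hyperbolic cosine of the distance between their planes.
By \emph{cells} we mean the lifts of the truncated tetrahedra and octahedra of $\mathcal C$, and we regard their vertices as elements of~$\mathcal V$.
Call a triple of distinct elements of $\mathcal V$ \emph{close} if two of its three values of $x$ are at most $1+\varepsilon$ and the third is at most~$5/2$.
Since $\xi_k<2.1$ for $k\ge5$, the vertices of every hexagonal face of a cell form a close triple.
We shall prove the converse.
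This suffices, because a hexagon is the convex hull of the three common perpendiculars of its triple.

Suppose for a moment that $v_1,v_2,v_3$ are unit spacelike vectors with $x(v_1,v_3)=x(v_2,v_3)=1$.
If $x(v_1,v_2)=y\ge1$, the vector in their span whose products with them are $(-1,-1,-1)$ is
\begin{equation}\label{e:pa}
\frac{2v_1+2v_2+(3-y)v_3}{1+y}.
\end{equation}
If $x(v_1,v_2)=1$, the vector in their span with products $(-y,-1,-1)$ is
\begin{equation}\label{e:pb}
v_1+\frac{1+y}2\,(v_2+v_3).
\end{equation}
The coefficients are positive and have sum greater than $1$ for $1\le y\le5/2$ in \eqref{e:pa} and for $1\le y\le3$ in~\eqref{e:pb}.
These strict inequalities persist under small changes of all the products.

Consider an octahedron with chosen diagonal $v_1v_2$ and equator $w_1w_2w_3w_4$.
The number $x(w_1,w_3)$ depends continuously on the edge lengths of the two tetrahedra adjacent along $v_1v_2w_2$.
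In the limit $\varepsilon\to0$, formula \eqref{e:pa} with $y=\xi_4=3$ shows that both $w_1$ and $w_3$ project orthogonally to $(v_1+v_2)/2$ in the span of $v_1,v_2,w_2$.
They lie on opposite sides of it, so $w_1+w_3=v_1+v_2$ and $x(w_1,w_3)=3$.
Hence, for small $\varepsilon$, all three pairs of opposite vertices have $x$ near~$3$.

Let $v_1,v_2,v_3$ be the vertices of a hexagonal face of a cell, and let $v$ be another vertex of that cell.
Their products are now near those in \eqref{e:pa} or \eqref{e:pb}, with $y$ in the stated range.
So $v$ projects orthogonally to a vector $\sum c_iv_i$ with $c_i>0$ and $\sum c_i>1$.
For every point $p$ of the face,
$$-\langle p,v\rangle=-\sum_i c_i\langle p,v_i\rangle>\min_i\bigl(-\langle p,v_i\rangle\bigr).$$
Given a point $p$ of a cell, let $\mathcal N(p)$ be the set of those vertices of the cell whose planes are nearest to $p$, and let $\rho(p)$ be the distance to these planes.
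The inequality shows that $\mathcal N(p)$ and $\rho(p)$ do not depend on the cell containing~$p$.
The function $\rho$ is $1$-Lipschitz on each cell, hence on $\widetilde M$, and it vanishes on the boundary.
Thus $\rho(p)$ is at most the distance from $p$ to $\partial\widetilde M$, and so equals it.

Suppose that the plane of $v\in\mathcal V$ realizes this distance for an interior point~$p$.
It is then the only nearest boundary plane for every other point $p'$ of the perpendicular from $p$ to it, so $\mathcal N(p')=\{v\}$.
Taking $p'$ near $p$, we see that $v$ is a vertex of a cell containing $p$, and hence $v\in\mathcal N(p)$.

Finally, let $v_1,v_2,v_3$ be a close triple, and let $p=\sum c_iv_i$ satisfy $\langle p,v_i\rangle=-1$ for all~$i$.
By \eqref{e:pa}, $c_i>0$ and $\sum c_i>1$.
Then $\langle p,p\rangle=-\sum c_i<0$, the products of $p$ with interior points of $\widetilde M$ are negative, and $\langle p,v\rangle<-1$ for every other $v\in\mathcal V$.
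So a positive multiple of $p$ is an interior point of $\widetilde M$ whose nearest boundary planes are those of $v_1,v_2,v_3$.
These three vectors are therefore vertices of one cell.
No two of them are opposite vertices of an octahedron, so they span a face.
\end{proof}

Fix $L$ as in Theorem~\ref{t:rigid}.
Call a gluing \emph{generic} if it is connected and each tetrahedron has at most one model edge of valence less than~$2L$.
Let $X_k$ be the number of edges of valence~$k$.

\begin{lemma}\label{l:poisson}
Consider either a random gluing of type O or a random gluing of type A conditioned to be good.
It is generic with probability tending to~$1$, and $X_1,\dots,X_4$ converge jointly in distribution to independent Poisson variables with means $a/k$, $k=1,\dots,4$.
\end{lemma}
\begin{proof}
First we omit the conditioning.
The dual graph is disconnected with probability at most
$$\sum_{1\le k\le n/2}\binom nk\binom{2n}{2k}\binom{4n}{4k}^{-1}\le\sum_{1\le k\le n/2}\binom nk^{-1}=O(1/n).$$
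Suppose that two model edges of one tetrahedron have valence less than~$2L$.
The walks around them form a subgraph of bounded size with all degrees at least $2$ and some degree at least~$3$.
It has more edges than vertices, and the expected number of such subgraphs is $O(1/n)$.
In type A, conditioning multiplies these bounds by $O(n^{1/4})$, by Lemma~\ref{l:good}.
This proves the first assertion.

We may now count only nonreversed edges whose model edges lie in distinct tetrahedra.
To specify such an edge of valence $k$, choose a sequence of $k$ distinct tetrahedra, and in each of them a model edge and an entering face ($12$ ways).
The $k$ identifications are then determined in type O and can be chosen in $2^{k-1}$ ways in type~A.
Each edge has $2k$ descriptions.
In both cases there are $(1+o(1))(a/k)(4\gamma n)^k$ possible edges.

A family of such edges in disjoint sets of tetrahedra, with fixed total valence $r$, is a partial gluing of $r$ pairs that closes no other cycle.
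It occurs with probability $(1+o(1))(4\gamma n)^{-r}$.
By Lemma~\ref{l:good} and Bayes' formula, this also holds after conditioning in type~A.
Families in which two edges share a tetrahedron have expected number $o(1)$ by the subgraph count above.
Hence all joint factorial moments converge to those of the stated Poisson variables.
\end{proof}

\begin{theorem}\label{t:all}
As $n\to\infty$,
$$|\mathscr H_n^+|\sim\frac{12^n\,n!}{2\sqrt2\,\pi e\,n},\qquad
|\mathscr H_n|\sim\frac{24^n\,n!}{6^{1/4}\sqrt{2\pi e}\;\Gamma(1/4)\,n^{5/4}},$$
and $|\mathscr O_n|\sim12^n\,n!/(8\sqrt{3\pi}\,n^{3/2})$.
\end{theorem}
\begin{proof}
An isomorphism class of triangulations with no nontrivial automorphisms contains $24^nn!$ gluings, of which $2\cdot12^nn!$ have type O if the class is orientable.
A one-edge triangulation is $L$-sparse once $6n\ge L$.
So Lemmas~\ref{l:sym} and~\ref{l:good} and Theorem~\ref{t:rigid} give $|\mathscr O_n|\sim N_nu_{2n}/2$, computed in type~O.
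This is the last formula.

We prove the other two together, using type O and only orientable objects for $\mathscr H_n^+$, and type A for~$\mathscr H_n$.
Let $Q_n$ be the number of isomorphism classes of triangulations with $n$ tetrahedra.
By Lemmas~\ref{l:sym}, \ref{l:good}, and~\ref{l:poisson}, we have $Q_n\sim N_n/2$ in type O and $Q_n\sim N_nu_{2n}$ in type~A.
Moreover, the conclusions of Lemma~\ref{l:poisson} hold for a uniformly random isomorphism class.
In view of \eqref{e:N} and \eqref{e:u}, we must show that the number of manifolds is $(e^{-2a}+o(1))Q_n$.

Let $\mathscr C_n$ be the set of isomorphism classes of $L$-sparse decompositions whose subdivisions have $n$ tetrahedra.
Such a subdivision has $X_1=X_2=X_3=0$.
Its edges of valence $4$ are exactly the chosen diagonals, so it determines the decomposition.
Conversely, take a generic triangulation with $X_1=X_2=X_3=0$ and merge the four tetrahedra around each edge of valence $4$ into an octahedron.
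Of the remaining edges, only those of valence at least $2L$ are affected, and their valences are at most halved.
So the result lies in~$\mathscr C_n$.

By Lemma~\ref{l:poisson}, the members of $\mathscr C_n$ with more than $\log n$ octahedra have $o(Q_n)$ subdivisions in total.
The same holds for the members with $j\le\log n$ octahedra and a nontrivial automorphism.
Indeed, coning each octahedron from its center gives a connected gluing of $n+4j$ tetrahedra with a nontrivial automorphism, and the decomposition is recovered by specifying which vertices are centers.
By Lemma~\ref{l:sym} there are at most $n^{n/2}e^{O(n)}$ possibilities.
Every other member with $j$ octahedra has exactly $3^j$ nonisomorphic subdivisions, since an isomorphism between two of them induces an automorphism of the decomposition.
Consequently,
\begin{align*}
\frac{|\mathscr C_n|}{Q_n}&=\EE\bigl[3^{-X_4}\,\mathbf 1_{\{X_1=X_2=X_3=0\}}\bigr]+o(1)\\
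&=\exp\Bigl(-a-\frac a2-\frac a3-\frac23\cdot\frac a4\Bigr)+o(1)=e^{-2a}+o(1).
\end{align*}

By \cite[Theorem~2.2.4]{Mat07}, a compact hyperbolic manifold with geodesic boundary and complexity $k$ has a special spine with $k$ true vertices, and hence a triangulation with $k$ tetrahedra.
By Theorem~\ref{t:rigid}, the manifolds $M(\mathcal C)$ with $\mathcal C\in\mathscr C_n$ are hyperbolic and pairwise distinct.
Their complexity is at most~$n$.
It is less than $n$ for at most $\sum_{k<n}Q_k=O(Q_n/n)$ of them, since $Q_k$ grows factorially.
This proves the lower bound.

For the upper bound, choose a triangulation with $n$ tetrahedra for each manifold being counted.
Only $o(Q_n)$ of these are not generic.
Suppose that a generic one has an edge of valence $k\le3$.
The dual $2$-component of the spine is an embedded $k$-gon, and we apply Matveev's simplification~\cite[Section~2.3]{Mat07}.
Attach a disc parallel to this $k$-gon.
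This adds $k$ true vertices and cuts a prism off the complement of the spine.
Removing a lateral face of the prism gives an almost simple spine of the same manifold, and destroys four true vertices if $k\in\{2,3\}$ and two if $k=1$.
Thus the complexity is less than $n$, a contradiction.
Hence all but $o(Q_n)$ of the manifolds have the form $M(\mathcal C)$ with $\mathcal C\in\mathscr C_n$.
\end{proof}

The upper bound uses only the existence of a special spine realizing the complexity.
So the formulas for $|\mathscr H_n^+|$ and $|\mathscr H_n|$ are unchanged if closed and cusped hyperbolic manifolds of finite volume are counted as well.
For $n=2,3,4$, the formula for $|\mathscr H_n^+|$ gives approximately $6$, $143$, and $5151$, while the census~\cite{FMP04} gives $8$, $150$, and $5002$.

\end{document}
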